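# Exact demixing boundary of hard rod–polymer mixtures with short rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixtures of vanishingly thin hard rods of length $L$ and chains of $M$ tangent hard spheres of diameter $\sigma$ are treated rigorously in the limit $q=L/\sigma\to0$. Demixing sets in at the reservoir rod density
$$\rho_N^{(r)}L^2\sigma=\frac{12}{\pi}\,\frac{2M+1}{5M+1}\left[\ln\frac1q+\ln\ln\frac1q\right]+O(1),\tag{1}$$
with an error that is uniform in $M$. For each $M$ the limiting pressure is obtained. It has a first-order transition to a close-packed polymer crystal, and this transition has no critical point. At the $q$-independent rod density where density functional theory places the long-chain critical point, short rods have asymptotically no effect on the phase thermodynamics.

---

Particles added to a colloidal suspension make the colloids attract, because bringing two colloids together frees volume for the additive [1]. Bolhuis and Frenkel [2] showed by simulation and free volume theory that thin rods can demix a hard-sphere fluid in this way. Schmidt [3] recovered their equation of state from a density functional. Bryk [4] extended the theory to polymers by joining Schmidt's functional to that of Yu and Wu [5]. He found a fluid–fluid critical point whose scaled rod density $\rho_NL^2\sigma$ tends to 2.5526 as $M\to\infty$, whatever the value of $q$. All these theories are uncontrolled approximations.

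Short rods produce a narrow attractive well [6], and narrow wells behave differently. Stell [7] showed that the zero-range sticky fluid is unstable. Simulations find a transition between two solids for spheres [8] and direct freezing of the coil for chains [9]. The closest earlier result is due to Sear [10]. From a cell theory for monomers he predicted that a well of width $\xi\to0$ causes collapse to close packing at depth $\frac12\ln(\sigma/\xi)$. A cell theory compares phases chosen in advance, so it cannot exclude liquids, gels, or clusters with redundant or singular contacts [11].

This work derives the short-rod phase diagram from the partition function for every chain length. The main tool is a bound on the configuration volume of an arbitrary contact network. It gives Eq. (1) uniformly in $M$ (Theorem 1) and then the limiting pressure (Theorem 2). For $M=1$ this proves the analogue of Sear's prediction for rod depletants.

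Set $\sigma=k_BT=1$. We place $n$ freely jointed chains, with $N=nM$ beads in all, in a cube of volume $V$. The packing fraction is $\eta=\pi N/6V$. The rods cannot penetrate the beads, do not interact with each other, and have reservoir density $z=\rho_N^{(r)}$.

A rod of orientation $\boldsymbol\omega$ overlaps a bead when its center lies in a spherocylinder around that bead. This body fits in a ball of radius $(1+q)/2$, so for $q<2/\sqrt3-1$ no three of them intersect. Integrating out the rods therefore gives an exact pair attraction. For a surface gap $h$ its magnitude is
$$w(h)=z\Big\langle\int d^2y\,[\,l_\omega(\mathbf y)-1-h\,]_+\Big\rangle_\omega ,$$
where $l_\omega(\mathbf y)$ is the chord of the spherocylinder parallel to the line of centers at transverse offset $\mathbf y$. Thus $w$ is convex and vanishes for $h\ge q$.

Only $|\mathbf y|=O(\sqrt q)$ contributes. There $l_\omega=1+q|\cos\theta|-2|\mathbf y|^2+O(q^{3/2})$, with $\theta$ the angle between the rod and the line of centers. Define $\epsilon=w(0)$, $\xi=q/\epsilon$ and $\Lambda=\ln(1/\xi)$. Integration gives the Derjaguin form [6], and for $0\le h\le q$
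$$\epsilon=\frac{\pi}{12}zq^2[1+O(\sqrt q)],\qquad -w'(h)=\frac3\xi\Big[\Big(1-\frac hq\Big)^2+O(\sqrt q)\Big],\qquad w(h)\le\epsilon-\frac h\xi .\tag{2}$$
The last inequality follows from convexity. We assume $\epsilon\ge1$.

After dropping a constant factor and a constant per chain, the partition function is
$$Z_n=\frac1{n!}\int d\mathbf r\prod_{\text{bonds }b}\frac{\delta(h_b)}{4\pi}\prod_{\text{unbonded pairs}}\Theta(h)\,e^{w(h)} .$$
The free energy per bead is $f=-\lim N^{-1}\ln Z_n$. The osmotic pressure is $p(\mu)=\lim V^{-1}\ln\sum_ne^{\mu nM}Z_n$. We write $f_0$ and $p_0$ for the same quantities without rods. The thermodynamic limit is always taken first, and $C$ denotes constants independent of $q$ and $z$. The relevant combinations of parameters are
$$\Delta=\frac{(5M+1)\epsilon-(2M+1)\Lambda}{M},\qquad \kappa=\frac{2M+1}{5M+1}.$$

An unbonded pair with $h<q$ is a *contact*. Two beads are *neighbors* if they are bonded or in contact. The unit vectors from a bead to its neighbors have mutual angles of at least $60^\circ-O(q)$. We use two known facts about unit vectors with mutual angles of at least $60^\circ$.

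- There are at most twelve of them [12]. By compactness, a bead has at most twelve neighbors when $q$ is small.
- A closed hemisphere holds at most nine. The arrangement of nine is unique and has a regular hexagon on the equator [13].

Choose a random vertical direction $\mathbf n$. Consider $d$ neighbors of a bead, of which $k$ lie below it. Put $r=3$ if the unit vectors to some three lower neighbors have a determinant of modulus at least $c_0$. Otherwise put $r=\min(k,2)$.

**Lemma 1.** *If $c_0$ and $q$ are small enough, then $\langle r\rangle_{\mathbf n}=1/2$ for $d=1$ and $\langle r\rangle_{\mathbf n}\ge(d+3)/5$ for $2\le d\le12$.*

*Proof.* For $d\le2$ we have $r=k$, whose mean is $d/2$. For larger $d$, first take angles of at least exactly $60^\circ$. Let $\varrho(\mathbf n)$ be the rank of the vectors in the open lower hemisphere. An open half circle holds at most three vectors, so $\varrho\ge1,2,2,3$ for $k=1,2,3$ and $k\ge4$, respectively.

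For $d=12$ we always have $\varrho=3$. Otherwise $k\le3$, so exactly nine vectors lie in the closed upper hemisphere and six of them form an equatorial hexagon. The three lower vectors are then within $\arcsin(1/\sqrt3)<36^\circ$ of the pole. They cannot be coplanar, since that requires an arc of $120^\circ$.

For $3\le d\le11$ we show that $S=\varrho(\mathbf n)+\varrho(-\mathbf n)$ has mean strictly above $2(d+3)/5$. The horizontal plane separates any given pair with probability at least $1/3$.

- For $d=3$ the set is split with probability at least $1/2$, so $\langle S\rangle\ge5/2$.
- For $d=4$ we always have $S\ge3$.
- For $d=5$ we have $S\ge3$, and $S\ge4$ if the set is split, so $\langle S\rangle\ge10/3$.

For $d\ge6$ let $\gamma=(k-d/2)^2$ and let $t_{ij}$ be the scalar products of the vectors. A pair is separated with probability $\arccos(t_{ij})/\pi$, so
$$\langle\gamma\rangle=\frac d4+\frac1{2\pi}\sum_{i\ne j}\arcsin t_{ij}.$$
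We bound the sum by the method of Delsarte, Goethals and Seidel [14]. In terms of Legendre polynomials, on $[-1,\frac12]$,
$$\arcsin t\le t+\tfrac16t^3+0.003=\tfrac{11}{10}P_1+\tfrac1{15}P_3+0.003,$$
$$0\ge(t-\tfrac12)(t+\tfrac12)^4=\tfrac{89}{480}+\tfrac{303}{560}P_1+\tfrac{29}{42}P_2+\tfrac{29}{45}P_3+\tfrac{12}{35}P_4+\tfrac8{63}P_5 .$$
The second polynomial equals $81/32$ at $t=1$. Also $\sum_{i,j}P_l(t_{ij})\ge0$ for every $l$, with the diagonal included. Summing both lines over pairs and comparing coefficients gives
$$\langle\gamma\rangle\le\frac d4+\frac d{2\pi}\left[\frac{616}{303}\Big(\frac{81}{32}-\frac{89\,d}{480}\Big)-\frac76+0.003(d-1)\right].$$
This yields the third column below. The second column is checked directly for each split $(k,d-k)$.

| $d$ | $S\ge$ | $\langle\gamma\rangle\le$ | $\langle S\rangle\ge$ | $2(d+3)/5$ |
|---|---|---|---|---|
| 6 | $4-\gamma/9$ | 3.2 | 3.64 | 3.6 |
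| 7 | $5-\gamma/6$ | 3.3 | 4.45 | 4.0 |
| 8 | $5-\gamma/8$ | 3.3 | 4.58 | 4.4 |
| 9 | $21/4-\gamma/9$ | 3.2 | 4.89 | 4.8 |
| 10 | $6-\gamma/4$ | 2.9 | 5.27 | 5.2 |
| 11 | $145/24-\gamma/6$ | 2.52 | 5.62 | 5.6 |

Now suppose the lemma failed along a sequence with $q,c_0\to0$, and let the vectors converge. Then $\liminf r\ge\varrho$ for almost every $\mathbf n$. For $d\le11$, Fatou's lemma contradicts the strict inequality just proved. For $d=12$, let a direction with $r<3$ converge as well. This contradicts $\varrho\equiv3$. ∎

Divide space into cells of side $1/2$, each of which holds at most one bead center. A *pattern* specifies the occupied cells, the directed bonds and the contacts. Let $g_j$ be half the number of contact ends on chain $j$. Then $0\le g_j\le5M+1$, and the maximum is reached only if all beads of the chain have twelve neighbors. Define
$$\chi(g)=\min\{g,\,(2g+3)/5\}.$$

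**Lemma 2.** *For every pattern, with $C$ independent of $M$,*
$$\int_{\rm pattern}d\mathbf r\prod_b\delta(h_b)\prod_{\text{contacts }c}e^{-h_c/2\xi}\le C^N\,\xi^{\sum_j\chi(g_j)} .$$

*Proof.* We read $\delta$ as a limit of narrow normalized densities on $h\ge0$. The estimates are uniform in their width.

The *core* of a chain runs from its first bead with a contact to its last. Integrating out all other beads costs at most $C^N$. From now on only core beads count as neighbors. Let $W$ be the remaining integrand and $B$ the number of core bonds.

A core of $m$ beads has degree sum $2g+2(m-1)$. All its degrees are at least two unless $m=1$ and $g=1/2$. Apart from that case, Lemma 1 bounds $\sum_i\langle r_i\rangle-(m-1)$ from below by $(2g+3)/5$. In that case the value is $1/2$. Hence
$$\sum_i\langle r_i\rangle_{\mathbf n}-B\ge\sum_j\chi(g_j).\tag{3}$$

For each $\mathbf n$, choose a set $A_i$ of $r_i$ lower neighbors of bead $i$, listing its lower bonded neighbors first. Let $J_i$ be the length, area or volume spanned by the corresponding unit vectors, with $J_i=1$ if $A_i$ is empty. If the first two make an angle $\theta$, then $J_i=\sin\theta$ for $r_i=2$. For $r_i=3$ the third can be chosen so that $J_i\ge(c_0/3)\sin\theta$. Two vectors at angle $\theta$ are both lower with probability $(\pi-\theta)/2\pi$, and $(\pi-\theta)\ln\sin\theta$ is bounded for $\theta\ge\pi/4$. Therefore $\langle\ln J_i\rangle_{\mathbf n}\ge-C$.

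Put $\Psi_{\mathbf n}=\xi^{B}\prod_iJ_i\,\xi^{-r_i}$. We claim that $\int W\Psi_{\mathbf n}\le C^N$ for almost every $\mathbf n$. Split the domain according to the $C^N$ possible choices of the sets $A_i$. Every bond occurs in exactly one set, so
$$W\Psi_{\mathbf n}\le\prod_iK_i,\qquad K_i=J_i\prod_{a\in A_i}\varphi_a(h_a).$$
Here $\varphi=\delta$ for a bond and $\varphi=\xi^{-1}e^{-h/2\xi}$ on $[0,q]$ for a contact. If $A_i$ is empty, $K_i$ is the indicator of the cell of bead $i$.

The factor $J_i$ is the Jacobian of the map from $\mathbf r_i$ to its distances from the beads of $A_i$. The level sets of this map are spheres, circles, or at most two points, and have bounded size. Thus $\int K_i\,d\mathbf r_i\le C$. Order the beads by their heights in any one configuration that realizes the chosen sets, and integrate from the top down. This proves the claim.

Jensen's inequality now gives $\int W\exp\langle\ln\Psi_{\mathbf n}\rangle_{\mathbf n}\le C^N$. By Eq. (3), $\langle\ln\Psi_{\mathbf n}\rangle_{\mathbf n}\ge\Lambda\sum_j\chi(g_j)-CN$. ∎

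By Eq. (2) and Lemma 2, each chain contributes at most $C^M$ times the exponential of
$$\epsilon g-\Lambda\chi(g)=\frac{M\Delta\,g}{5M+1}-\Lambda\,[\chi(g)-\kappa g].\tag{4}$$
The bracket is concave and vanishes at $g=0$ and $g=5M+1$. At every half-integer or integer in between it is at least $1/(20M)$. So only free chains and fully coordinated chains escape a penalty of order $\Lambda$.

Let $x=\sum_jg_j/[(5M+1)n]$ be the number of contacts as a fraction of its maximum.

**Theorem 1.** *Let $0<\eta<\pi/\sqrt{18}$ and $q\le q_0$, where $q_0$ is an absolute constant. There is a constant $C$, depending only on $\eta$, such that for all $M$*
$$|f+\max(\Delta,0)|\le C .$$
*If $\Delta>0$, then $1-\langle x\rangle\le C/\Delta$. If $\Delta<0$, then $\langle x\rangle\le C/|\Delta|$ and $0\le f_0-f\le C\epsilon/|\Delta|$.*

*Proof.* There are at most $C^N$ patterns. By Eq. (4), each has weight at most $C^Ne^{N\Delta x}$. This gives the upper bound on $Z_n$.

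For the lower bound take the fcc sites $(a_1,a_2,a_3)/\sqrt2$, where the integers $a_i$ have an even sum. Group them by the label $\mathbf k=(\lfloor a_1/M\rfloor,\lfloor a_2/2\rfloor,a_3)$. Each group is a zigzag chain of $M$ sites with right bond angles. Translate each chain by $t\mathbf k$. No distance decreases, and touching sites on different chains acquire a gap between $t/\sqrt2$ and $\sqrt3\,t$. For $t$ at most some $t_\eta$, the $n$ chains fit in the container.

Let the odd-numbered beads of each chain move in balls whose radius is a small multiple of $t$. An interior even bead then moves on an arc of length of order $t$, and a terminal even bead on a cap of area of order $t^2$. All beads can be kept within $t/4$ of their translated sites. The available volume is at least $(t/C)^{2M+1}$ per chain.

The choice $t=t_\eta$ gives $Z_n\ge C^{-N}$. The choice $t=\xi t_\eta$ gives $(5M+1)n-o(N)$ pairs with $w\ge\epsilon-C$, so $Z_n\ge C^{-N}e^{N\Delta}$. This proves the first statement.

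The two bounds together give $\langle\exp N[\max(\Delta,0)-\Delta x]\rangle\le C^N$, and Jensen's inequality yields the bounds on $\langle x\rangle$. Applying it once more gives $0\le f_0-f\le N^{-1}\langle\sum w\rangle\le6\epsilon\langle x\rangle$. ∎

The system thus passes from almost no contacts to almost twelve neighbors per bead while $\Delta=O(1)$. Solving this condition with Eq. (2) gives Eq. (1).

To resolve this window we need the structure of the dense phase. A *Barlow packing* is a close-packed stacking of hexagonal layers. Its number density is $\sqrt2$. We use two of its properties.

**(H)** Hales [15] proved that a packing in which every sphere touches twelve others is a Barlow packing. Such a packing has no room for another sphere. Compactness then gives the following. For any radius and any tolerance there is a distance $R_+$ such that, for small $q$, a bead has a Barlow environment within that radius and tolerance, provided it and all beads connected to it within distance $R_+$ have twelve neighbors.

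**(R)** A Barlow packing is tiled face to face by regular tetrahedra and octahedra, which are infinitesimally rigid. Suppose all edge lengths in a cube of side $R$ change by at most $H$. Each tile then moves rigidly up to $O(H)$, and the motions of adjacent tiles differ by $O(H)$. Any two tiles are joined through $O(R)$ others. Hence, at depth greater than 3, the displacement is within $CR^2H$ of one rigid motion, which can be read off from any one triangular face. This holds for linearized displacements, and for actual ones close to the packing.

By (H) and Theorem 1, when $q\to0$ and $\Delta\to\infty$ almost every bead has a Barlow environment, uniformly in $M$. The polymer then fills a fraction $\eta\sqrt{18}/\pi$ of the container and leaves the rest to the rods.

From here on $M$ is fixed and constants may depend on it. Let $\Sigma$ be a finite set of Barlow sites. A *cover* partitions $\Sigma$ into directed paths of $M$ touching sites. Its bonds are labeled $b$, and the other touching pairs $c$. For displacements $\mathbf u_i$, let $\ell$ be the first-order change in the length of a touching pair. Define
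$$Y(\Sigma,X,\tau)=\sum_{\rm covers}\int_{|\mathbf u_i|\le X}d\mathbf u\prod_b\frac{\delta(\ell_b)}{4\pi}\prod_c\Theta(\ell_c-\tau)\,e^{-3\ell_c}.$$
Call $\Sigma$ an *$R$-block* if, for some cube of side $R$, it lies within distance 1 of the cube and contains all sites at depth greater than $M+1$. Put
$$s(R)=\frac{1}{\sqrt2R^3}\ln\max_{R\text{-blocks}}Y(\Sigma,R^7,0).$$
This quantity depends on neither $q$ nor $z$. The zigzag construction and the cutoff give $-C\le s(R)\le C\ln R$.

**Lemma 3.** *Let $R$ be large and $R^2\le R'\le e^{\sqrt R}$. If $\Sigma'$ is an $R'$-block with $k$ sites removed, then*
$$\ln Y(\Sigma',R'^7,0)\le\sqrt2R'^3\Big[s(R)+\frac{C\ln R'}R\Big]+CkR^3\ln R' .\tag{5}$$
*Consequently $s_M=\lim_{R\to\infty}s(R)$ exists and is finite.*

*Proof.* Tile space with cubes of side $R+20$. Call a cube intact if all its sites belong to $\Sigma'$. For a given cover, the chains inside the concentric cube of side $R$ of an intact cube form an $R$-block. There are at most $2^{CR^2}$ possibilities for this block. The remaining sites number at most $C(R'^3/R+kR^3)$, and each contributes at most $R'^C$. We drop the contacts between different parts.

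If some $\ell_c$ in an intact cube exceeds $R^4$, we keep its factor $e^{-3R^4}$. The block then contributes at most $e^{-3R^4}R'^{CR^3}$, which is negligible. Otherwise (R) places its displacements within $R^7$ of one of $R'^C$ fixed infinitesimal rigid motions. These motions leave every $\ell$ unchanged, so the block contributes at most $R'^Ce^{\sqrt2R^3s(R)}$. This proves Eq. (5).

For $k=0$ we obtain $s(R')\le s(R)+C\ln R'/R$. Every sufficiently large size is reached from $R$ by one step into $[R^2,R^4]$ followed by repeated squaring. The errors sum to $O(\ln R/R)$, so $\limsup s\le\liminf s<\infty$. ∎

**Theorem 2.** *Fix $M$ and $K$. As $q\to0$,*
$$p(\mu)-\max\big\{p_0(\mu),\ \sqrt2\,(\mu+\Delta+s_M)\big\}\to0,\tag{6}$$
*uniformly for $\mu\le K$, $|\mu+\Delta|\le K$ and $\epsilon\le K\ln(1/q)$.*

In this range $\epsilon$, $\Lambda$ and $\ln(1/q)$ are all of the same order.

*Proof of the lower bound.* Since $w\ge0$, we have $p\ge p_0$. For the second branch set $R'=\Lambda^2$, $X=R'^7$, $\tau=\sqrt\xi$ and $N'=\sqrt2R'^3$. Let $\Sigma$ be a maximizing $R'$-block.

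Call a contact *thin* if $\ell_c<\tau$. In each configuration choose a maximal family of $k$ thin contacts, no two of which involve the same chain. Delete the chains involved. No thin contact remains.

The bond constraints never fix $\ell_c$. For two different chains, a relative translation changes it. Within one chain, a rotation about an intermediate site not collinear with the pair changes it. There are finitely many chain shapes. Choosing one thin contact and integrating over its chains therefore gives at most $\tau\Lambda^C\le e^{-\Lambda/3}$.

Hence, for some $k$ and some $\Sigma'$ that lacks at most $2kM$ sites of $\Sigma$,
$$\ln Y(\Sigma',X,\tau)\ge N'[s_M-o(1)]+k\Lambda/3 .$$
Equation (5) with $R=\Lambda^{1/4}$ bounds the left side by $N'[s_M+o(1)]+o(k\Lambda)$. It follows that $k\Lambda=o(N')$.

We now turn these displacements into actual configurations. Move the first bead of each chain by $\xi\mathbf u$. Give each bond unit length and transverse component $\xi(\mathbf u_{i+1}-\mathbf u_i)$. The Jacobian is $\xi^{2M+1}[1+o(1)]$ per chain. The gaps are $h_c=\xi\ell_c+O(\xi^2X^2)$, which are positive because $\ell_c\ge\tau$. Equation (2) gives $w(h_c)\ge\epsilon-3\ell_c-o(1)$.

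The surface and the vacancies cost $C\epsilon(R'^2+k)=o(N')$. The grand canonical weight of this crystallite is therefore at least $\exp N'[\mu+\Delta+s_M-o(1)]$. Placing one crystallite in every cube of side $R'+5$ gives the bound.

*Proof of the upper bound.* Fix a large $R$ and tile the container with cubes of side $R$. A chain is *free* if $g=0$, *perfect* if $g=5M+1$, and *defective* otherwise. A contact is *long* if $h>R^4\xi$. We sort the cubes into three classes.

- A *fluid* cube contains only beads of free chains, or no beads.
- A *spoiled* cube is not fluid, and lies within 20 of a long contact or within $R_+$ of a defective chain.
- All other cubes are *crystalline*. We choose $R_+$ so that (H) applies to each of them and its surroundings.

Fix the classification, and let $n_f,n_s,n_c$ be the numbers of cubes in the three classes. There are at most $3^{V/R^3}$ classifications.

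Free chains avoid crystalline cubes. Drop their repulsion from the other chains, and between free chains that start in different cubes. They then contribute at most $\exp\{R^3(n_f+n_s)[p_0+o_R(1)]\}$, where $o_R(1)\to0$ as $R\to\infty$.

The chains lying entirely in a crystalline cube correspond to a cover of an $R$-block. Call the other non-free chains *loose*. Their beads have at most $N_0=C(R^2n_c+R^3n_s)$ cells available. There are at most $R^{CN_0}$ choices for the shapes of the blocks and the cells, bonds and contacts of the loose beads.

Repeat the proof of Lemma 2, defining $A_i$ and $K_i$ only for loose beads. Each block $\Sigma$ enters $\Psi_{\mathbf n}$ through the factor $\xi^{-(2+1/M)|\Sigma|}$, as Eq. (4) requires for perfect chains.

Given $\mathbf n$, choose three mutually neighboring *anchor* beads within distance 5 of the cube and lower than all of it. There are $R^C$ choices. By (R), the beads of the block lie within $CR^6\xi$ of a copy of $\Sigma$ whose position is fixed by the anchors.

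As the kernel of the block we take this constraint times its internal bond factors and contact factors $\Theta(h)e^{w(h)-\epsilon}$, summed over covers. Substitute displacements $\xi\mathbf u$ and let $q\to0$. By Eq. (2), the integral of the kernel is at most
$$\xi^{(2+1/M)|\Sigma|}\,[Y(\Sigma,R^7,0)+o(1)],$$
whatever the anchor positions.

Once normalized, this kernel is a product of one-bead conditional densities in any prescribed order of its beads. We use the height order from Lemma 2, in which the anchors precede the whole block. The top-down integration then goes through unchanged. Each block contributes at most $\exp\{\sqrt2R^3[\mu+\Delta+s(R)]+CR^2\}$.

By Eq. (4), each loose chain contributes at most $C$, with a further factor $e^{-\Lambda/20M}$ if it is defective. Lemma 2 uses only half of the decay $e^{-h/\xi}$, so each long contact supplies a further factor $e^{-R^4/2}$. A long contact spoils at most 27 cubes, and a defective chain spoils a number that depends only on $R$ and $M$. For small $q$ these factors together are at most $e^{-R^4n_s/54}$.

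The logarithm of the total weight of the classification is thus at most
$$R^3(n_f+n_s)[p_0+o_R(1)]+R^3n_c[\sqrt2(\mu+\Delta+s_M)+o_R(1)]+n_s\big(CR^3\ln R-R^4/54\big).$$
The last term is nonpositive for large $R$. Letting $q\to0$ and then $R\to\infty$ completes the proof. ∎

At finite $\mu$, a cube of fixed size in the rod-free system is empty with probability bounded away from zero. A positive density of extra spheres could therefore be added, and the Kepler bound [16] gives $p_0'(\mu)<\sqrt2$. The two branches of Eq. (6) consequently meet with different slopes.

Since $p$ is convex in $\mu$, the bead density converges wherever the limit is differentiable. In the limit it jumps from $p_0'(\mu)$ to $\sqrt2$ on the line
$$\rho_N^{(r)}L^2\sigma=\frac{12}{\pi}\left\{\kappa\Big[\ln\frac1q+\ln\ln\frac1q+\ln\kappa\Big]+\frac{M}{5M+1}\Big[\frac{p_0(\mu)}{\sqrt2}-\mu-s_M\Big]\right\}+o(1).$$
The jump is positive for every finite $\mu$, so this line has no critical point. For $\Delta\to\infty$, a pure rod fluid coexists with the crystal. Chain length lowers the threshold through $\kappa=\frac12,\frac5{11},\frac7{16},\dots\to\frac25$, with the largest change between monomers and dimers.

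We finally compare with the long-chain limit of Ref. [4]. At fixed $z$, that functional adds the term $-z(1-\eta)\exp[-3q\eta/2(1-\eta)]$ to the free energy density. Let $q\to0$ at fixed $zq^2$ and discard constant and linear terms in $\eta$. What remains is $-\frac98zq^2\eta^2/(1-\eta)$. This term opens the predicted miscibility gap near $zq^2=2.55$.

Theorem 1 shows that the exact counterpart of this term is $O(1/\ln(1/q))$, uniformly in $M$. The predicted gap is therefore an artifact of the functional for short rods. For very long chains, rods change the free energy by a finite amount only when $zq^2$ is of order $\ln(1/q)$, and demixing sets in at $zq^2\simeq(24/5\pi)\ln(1/q)$.

In summary, we have located the demixing threshold of short rods and tangent hard-sphere chains uniformly in chain length. For each $M$ we have also expressed the limiting phase diagram through the rod-free equation of state and one constant $s_M$. The jump is established in the limit $q\to0$, and we do not prove a singularity at fixed $q>0$. Nor do the bounds exclude an additional transition whose effect on the free energy vanishes with $q$. Evaluating $s_M$ and treating $q$ of order one remain open.
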